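\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}

\title[An elementary proof of translation continuity]{An elementary proof of translation continuity for the local bilinear circular maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei recently proved that the local bilinear circular maximal operator, applied to a translation difference, maps $L^8(\R)\times L^8(\R)$ to $L^4(\R)$ with norm $O(|h|^\eta)$. That proof rests on a multi-parameter local smoothing theorem, and through it on decoupling for the moment curve. We give a short, self-contained proof that uses neither. Cauchy--Schwarz and integration by parts reduce the theorem to counting the lines of a planar family that are tangent to one curve. The count follows from Chebyshev's inequality at two scales.
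\end{abstract}

\maketitle

\section{Introduction}

For functions on $\R$, put $\Delta_hf=f-f(\cdot-h)$ and
\[
\A_t(f,g)(x)=\frac1{2\pi}\int_0^{2\pi}f(x+t\cos\theta)\,g(x+t\sin\theta)\,d\theta,
\qquad
\M(f,g)=\sup_{1\le t\le2}|\A_t(f,g)|.
\]

\begin{theorem}[Wei {\cite[Theorem 1.1]{Wei}}]\label{thm}
There are $\eta>0$ and $C<\infty$ such that for all $f,g\in L^8(\R)$ and all $h\in\R$,
\[
\|\M(\Delta_hf,g)\|_4+\|\M(f,\Delta_hg)\|_4\le C|h|^\eta\|f\|_8\|g\|_8 .
\]
\end{theorem}

\subsection*{Previous work}
Christ--Zhou \cite{CZ} and Dosidis--Ramos \cite{DR} proved the H\"older bounds for $\M$ on $L^{p_1}\times L^{p_2}$ with $p_1,p_2>2$. Borges, Foster, Ou, Pipher and Zhou \cite{BFOPZ} deduced translation continuity for a fixed radius from the trilinear smoothing inequality of \cite{CZ}. They left the maximal case open; see also \cite[Question 6.3]{Borges}.

To our knowledge, Wei's is the only previous proof of Theorem~\ref{thm}. It applies the multi-parameter smoothing theorem of Chen--Guo--Yang \cite{CGY}, which depends on moment-curve decoupling \cite{BDG} and on variable-coefficient decoupling \cite{BHS}. It needs that theorem with polynomial control of the constants, which is obtained by retracing its proof. The curvature hypothesis is verified through the irreducibility of a quartic, a $4\times4$ Wronskian and the \L ojasiewicz inequality.

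\subsection*{What is new}
We prove Theorem~\ref{thm} in full without any of these tools. No result from the papers above is used in the proof. As in \cite{Wei}, the exponent $\eta$ is small and is not optimized. The argument has three parts.

\begin{enumerate}
\item After linearizing the supremum, we have one circle $C_x$ with centre $(x,x)$ for each $x$. Two applications of Cauchy--Schwarz lead to the interaction of these circles with a curve $\Gamma$ obtained by composing three of them. Transversal intersections cancel, so only tangencies matter.
\item In the coordinates $\big(u+v,\frac12(u^2+v^2)\big)$, the circle $C_x$ is a line of slope $x$. After we delete a small part of each line, few of the lines can be tangent to any given curved arc (Lemma~\ref{lem:lines}). This lemma replaces local smoothing.
\item In these coordinates $\Gamma$ is curved outside a small set. We check this by evaluating one polynomial at one point (Lemma~\ref{lem:circles}).
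\end{enumerate}

Several ideas are borrowed. The reduction to bounded inputs, the first Cauchy--Schwarz, the bound \eqref{eq:L6}, and the use of sign conjugates with Lagrange interpolation appear in \cite{Wei}. Separating transversal from tangent pairs goes back to Bourgain \cite{Bourgain}. Composing the curves of a family is familiar from Elekes--Szab\'o \cite{ES}. Lemma~\ref{lem:lines}(a) is essentially C\'ordoba's computation \cite{Cordoba}. Part (b) is in the spirit of the multiscale linearization of Keleti--Shmerkin \cite{KS}, and the deletion of bad pieces resembles that in \cite{GIOW}.

\subsection*{Notation and a trivial bound}
We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and $|S|$ for Lebesgue measure. For $1\le t\le2$, both $t\cos\theta$ and $t\sin\theta$ have density $\pi^{-1}(t^2-s^2)^{-1/2}$ on $(-t,t)$, which is bounded in $L^{3/2}$. So Cauchy--Schwarz in $\theta$ and H\"older's inequality give
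\begin{equation}\label{eq:L6}
\M(f,g)(x)\lesssim\|f\|_{L^6[x-2,x+2]}\,\|g\|_{L^6[x-2,x+2]}.
\end{equation}
By approximation, $\A_t(f,g)(x)$ is therefore continuous in $(x,t)$ for $f,g\in L^6_{\rm loc}$.

\section{Few lines are tangent to a curved arc}\label{sec:lines}

In this section $x,y,z$ range over $[0,1]$. Let $c:[0,1]\to\R$ be any Borel function, and put
\[
\ell_x(a)=xa-c(x),\qquad B(x,r)=\{y:\ |\ell_y-\ell_x|\le r\text{ on }[-5,5]\}.
\]
Note that $B(x,r)\subset[x-r,x+r]$. Fix $0<\rho\le\frac12$ and $K\ge1$. Call $a\in[-5,5]$ \emph{good for $x$} if, for every $r\in2^{\mathbb Z}$ with $r\ge\rho^2$,
\begin{align}
\big|\{y:\ |\ell_y(a)-\ell_x(a)|\le r\}\big|&\le K^3r,\tag{G1}\\
\big|\{y\in B(x,r):\ |\ell_y(a)-\ell_x(a)|\le r|y-x|\}\big|&\le K^3r\,|B(x,r)|.\tag{G2}
\end{align}
The good pairs $(x,a)$ form a Borel set.

\begin{lemma}\label{lem:lines}
\textup{(a)} For each $x$, the points of $[-5,5]$ that are not good for $x$ have measure $\lesssim K^{-3}\log^2(1/\rho)$.

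\textup{(b)} Let $S\subset[0,1]$ be measurable and $L\ge1$. Suppose that each $x\in S$ has a good point $a_x$ such that
\begin{equation}\label{eq:touch}
|\ell_y(a_x)-\ell_x(a_x)|\le L(\rho^2+|y-x|^2)\qquad\text{for all }y\in S.
\end{equation}
Then $|S|\lesssim K^6L^3\rho^{6/5}$.
\end{lemma}

Condition \eqref{eq:touch} arises when the lines $\ell_x$, $x\in S$, touch a curved arc above the points $a_x$, up to an error $\rho^2$. What matters in (b) is that the exponent of $\rho$ exceeds $1$.

\begin{proof}
(a) Both conditions are trivial for $r\ge1$, so let $r<1$. The function $\ell_y-\ell_x$ has slope $y-x$. Hence the integrals over $a\in[-5,5]$ of the left sides of (G1) and (G2) are at most
\[
\int_0^1\min\Big(10,\frac{2r}{|y-x|}\Big)dy\lesssim r\log\frac2r
\qquad\text{and}\qquad 2r\,|B(x,r)|,
\]
respectively. Apply Chebyshev's inequality and sum over the $O(\log(1/\rho))$ values of $r$.

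(b) Put $s=\rho^{4/5}$, and choose $r\in2^{\mathbb Z}$ with $12Ls\le r<24Ls$. If $x,y\in S$ and $|y-x|\le s$, then
\[
|\ell_y(a_x)-\ell_x(a_x)|\le L\rho^2+Ls|y-x|\le\max\big(2L\rho^2,\ r|y-x|\big).
\]
Also $|\ell_y-\ell_x|\le2Ls+10s\le r$ on $[-5,5]$, so $y\in B(x,r)$. By (G1) and (G2),
\[
|S\cap[x-s,x+s]|\lesssim K^3L\big(\rho^2+s\,|B(x,r)|\big)\qquad(x\in S).
\]
Sum this over a maximal $s$-separated set $Z\subset S$. The sets $B(x,r)$, $x\in Z$, have overlap $O(L)$. If $W$ is their union, we get
\begin{equation}\label{eq:S}
|S|\lesssim K^3L\,\rho^2/s+K^3L^2s\,|W|.
\end{equation}

Now fix $z\in Z$. If $x\in Z$, $|x-z|\le s^{1/2}$ and $y\in B(x,r)$, then \eqref{eq:touch} gives
\[
|\ell_y(a_z)-\ell_z(a_z)|\le r+|\ell_x(a_z)-\ell_z(a_z)|\le r+L(\rho^2+s)\le2r.
\]
By (G1), all such $y$ together have measure at most $2K^3r$. Since $O(s^{-1/2})$ choices of $z$ account for all of $W$, we have $|W|\lesssim K^3Ls^{1/2}$. Insert this in \eqref{eq:S} and use $\rho^2/s=s^{3/2}=\rho^{6/5}$.
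\end{proof}

\section{Three circles do not compose to a fourth}

\begin{lemma}\label{lem:circles}
Let $x_1,x_2,x_3\in[0,1]$ have mutual distances at least $\tau>0$. Let $C_j$ be the circle with centre $(x_j,x_j)$ and radius $t_j\in[1,2]$. Let
\[
(p,q)=(x_2+t_2\cos\theta,\ x_2+t_2\sin\theta)\in C_2,
\]
where $\theta$ runs over an interval $\Theta$ of length $\lambda\in(0,1]$. Let $u,v$ be differentiable real functions of $\theta$ with $(u,q)\in C_1$ and $(p,v)\in C_3$. Then for every $x\in[0,1]$,
\[
\sup_\Theta|(u-x)\dot u+(v-x)\dot v|\gtrsim\tau^9\lambda^{24}.
\]
\end{lemma}

\begin{proof}
Put $E=(u-x)\dot u+(v-x)\dot v$. By the symmetry $(u,p,C_1,\theta)\leftrightarrow(v,q,C_3,\frac\pi2-\theta)$, we may assume $|x-x_1|\ge\tau/2$. Translate along the diagonal so that $x_2=0$. Then $|x_1|,|x_3|\ge\tau$, $\dot p=-q$ and $\dot q=p$. With $U=u-x_1$ and $V=v-x_3$, we have
\begin{equation}\label{eq:UV}
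U^2=t_1^2-(q-x_1)^2,\qquad V^2=t_3^2-(p-x_3)^2.
\end{equation}
Thus $U\dot u=-(q-x_1)p$ and $V\dot v=(p-x_3)q$. It follows that $UVE=A_1+A_2+A_3$, where
\[
A_1=(x-x_1)(q-x_1)pV,\quad A_2=(x_3-x)(p-x_3)qU,\quad A_3=(x_1p-x_3q)UV.
\]
By \eqref{eq:UV}, the product
\[
N=\prod_{\pm,\pm}(A_1\pm A_2\pm A_3)=(A_1^2-A_2^2-A_3^2)^2-4A_2^2A_3^2
\]
is a polynomial $N(p,q)$ of degree at most $12$. On $\Theta$ all the $A_j$ are bounded, so $|N|\lesssim|E|$ there.

We evaluate $N$ at a complex point of $p^2+q^2=t_2^2$. Take $q=x_1\pm t_1$, so that $U^2=0$. The two resulting values of $p^2$ differ by $4|x_1|t_1$, so one choice gives $|p|^2\ge\tau$. The values of $V^2$ at $p$ and $-p$ then differ in modulus of difference by $4|px_3|$, so one choice gives $|V^2|\ge\tau^{3/2}$. At the chosen point $(p_0,q_0)$ we have $A_2^2=A_3^2=0$, and hence
\[
|N(p_0,q_0)|=\big(|x-x_1|^2\,t_1^2\,|p_0|^2\,|V^2|\big)^2\gtrsim\tau^9.
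\]

Parametrize the complex circle by $\zeta^{\pm1}=(p\pm iq)/t_2$. Then $\zeta^{12}N$ is a polynomial in $\zeta$ of degree at most $24$. The point $(p_0,q_0)$ is bounded, so its parameter satisfies $|\zeta_0^{\pm1}|\lesssim1$. Lagrange interpolation at $25$ points $e^{i\theta}$, $\theta\in\Theta$, with mutual distances $\gtrsim\lambda$, now gives
\[
\tau^9\lesssim\lambda^{-24}\sup_\Theta|N|\lesssim\lambda^{-24}\sup_\Theta|E|.\qedhere
\]
\end{proof}

\section{Smoothing for bounded inputs}

Fix a real even Schwartz function $\varphi$ with $\widehat\varphi=1$ near $0$, so that $\int\varphi=1$. Write $\varphi_\delta=\delta^{-1}\varphi(\cdot/\delta)$, and similarly for other kernels. Put $\psi=\varphi_{1/2}-\varphi$. Then $\widehat\psi=0$ near $0$.

\begin{proposition}\label{prop}
There is $\epsilon\in(0,1)$ such that, whenever $0<\delta\le1$ and $\|f\|_2,\|f\|_\infty,\|g\|_\infty\le1$,
\[
\int_0^1\M(\psi_\delta*f,g)\,dx\lesssim\delta^\epsilon.
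\]
\end{proposition}

\begin{proof}
We may assume that $f,g$ are real. Put $F=\psi_\delta*f$, so that $\|F\|_2+\|F\|_\infty\lesssim1$. Let $\kappa=1/2400$, and define $\rho,\tau,K$ by
\[
\delta=\rho^{2+\kappa},\qquad \tau=\rho^{2\kappa},\qquad K=\rho^{-\sigma}.
\]
The absolute constant $\sigma\in(0,\frac14]$ will be chosen last. Since the integral is always $O(1)$, we may assume that $\delta$ is so small that $K\ge10$ and $K\ge\log^2(1/\rho)$.

We write $A\lessapprox B$ if $A\le CK^CB$ with an absolute constant $C$ \emph{independent of $\sigma$}. Derivative bounds will be used only up to the fixed order $4/\kappa+2$.

\medskip\noindent\textbf{Step 1: Linearizing and deleting the bad points.}
By continuity of the averages, it suffices to bound
\begin{equation}\label{eq:lin}
\int_0^1e(x)\,\A_{t(x)}(F,g)(x)\,dx
\end{equation}
uniformly over Borel functions $t:[0,1]\to[1,2]$ and $e:[0,1]\to\{\pm1\}$. Let $C_x$ be the circle $(u,v)=(x+t(x)\cos\theta,\ x+t(x)\sin\theta)$. Its equation is
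\[
\tfrac12(u^2+v^2)=\ell_x(u+v),\qquad\text{where}\quad c(x)=x^2-\tfrac12t(x)^2,
\]
and $|u+v|\le5$ on it. We use Section~\ref{sec:lines} with these $c,\rho,K$.

At a cost $O(1/K)$, discard the angles within $1/K$ of a multiple of $\pi/4$. Eight open intervals of angles remain, and we treat them one at a time. On the corresponding arc of $C_x$,
\begin{equation}\label{eq:arc}
|u-x|,\ |v-x|,\ |u-v|\ge\frac1{2K},\qquad \frac{dv}{d\theta}=u-x,\qquad\frac{d(u+v)}{d\theta}=u-v.
\end{equation}
So the arc is a monotone graph $u=\gamma_x(v)$ over an open interval $I_x\subset[-2,3]$. The derivatives of $\gamma_x$ and of $\gamma_x^{-1}$ are $\lessapprox1$, and
\begin{equation}\label{eq:slope}
|1+\gamma_x'|=\Big|\frac{u-v}{u-x}\Big|\ge\frac1{4K}.
\end{equation}

Let $G_x$ be the set of $v\in I_x$, at distance more than $3\rho$ from the ends of $I_x$, such that $\gamma_x(v)+v$ is good for $x$. By \eqref{eq:arc} and Lemma~\ref{lem:lines}(a), the set $I_x\setminus G_x$ corresponds to a set of angles of measure
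\[
\lesssim K\rho+K^{-2}\log^2(1/\rho)\lesssim1/K.
\]
Take a partition of unity $\chi_i(v)=\chi(v/\rho-i)$, $i\in\mathbb Z$, with $0\le\chi\in C_c^\infty(-1,1)$. Let $\omega_x$ be the sum of those $\chi_i$ for which $\int_{G_x}\chi_i>0$. Then $0\le\omega_x\le1$, and $\omega_x=1$ almost everywhere on $G_x$. The weight $m_x=e(x)\,\omega_x/|\gamma_x-x|$ is Borel in $(x,v)$, and
\begin{equation}\label{eq:m}
m_x\in C_c^\infty(I_x),\qquad|m_x^{(j)}|\lessapprox\rho^{-j},\qquad\operatorname{supp}m_x\subset G_x+[-2\rho,2\rho].
\end{equation}
As $F$ and $g$ are bounded, our interval of angles contributes $\frac1{2\pi}\langle TF,g\rangle+O(1/K)$ to \eqref{eq:lin}, where
\[
TF(v)=\int_0^1m_x(v)\,F(\gamma_x(v))\,dx.
\]
Here and below, integrands are extended by zero outside their domains.

\medskip\noindent\textbf{Step 2: Cauchy--Schwarz.}
A change of variables gives
\[
T^*TF(p)=\iint\frac{m_{x_1}(q)\,m_{x_2}(q)}{|\gamma_{x_2}'(q)|}\,F(\gamma_{x_1}(q))\,dx_1\,dx_2,\qquad q=\gamma_{x_2}^{-1}(p).
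\]
Thus $T^*TF(p)=\int k(p,\xi)f(\xi)\,d\xi$, where $k$ is given by the same formula with $\psi_\delta(\gamma_{x_1}(q)-\xi)$ in place of $F(\gamma_{x_1}(q))$. Since $TF$ is supported in $[-2,3]$,
\begin{equation}\label{eq:CS}
|\langle TF,g\rangle|^4\lesssim\|TF\|_2^4=\langle T^*TF,F\rangle^2\lesssim\|T^*TF\|_2^2\le\iint k^2.
\end{equation}
Expand $k^2$, writing $(x,x_3,v)$ for the second copy of $(x_1,x_2,q)$. Integrate in $\xi$ and substitute $p=\gamma_{x_3}(v)$. With $Q=\psi*\psi$, the result is
\begin{equation}\label{eq:HS}
\iint k^2=\int_{[0,1]^3}\Big[\int_0^1\!\!\int\beta_x(v)\,Q_\delta(D_x(v))\,dv\,dx\Big]dx_1\,dx_2\,dx_3.
\end{equation}
Here, with $q=\gamma_{x_2}^{-1}(\gamma_{x_3}(v))$,
\[
\Gamma=\gamma_{x_1}\circ\gamma_{x_2}^{-1}\circ\gamma_{x_3},\qquad D_x=\Gamma-\gamma_x,\qquad
\beta_x(v)=\frac{m_x(v)\,m_{x_3}(v)\,m_{x_1}(q)\,m_{x_2}(q)}{|\gamma_{x_2}'(q)|}.
\]

Fix $x_1,x_2,x_3$ until Step 6. By monotonicity, the domain of $\Gamma$ is an open interval $J\subset[-2,3]$, which we may assume is nonempty. The derivatives of $\Gamma$ are $\lessapprox1$. Also $\beta_x\in C_c^\infty(J\cap I_x)$ and $|\beta_x^{(j)}|\lessapprox\rho^{-j}$.

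\medskip\noindent\textbf{Step 3: Only tangencies matter.}
Define
\[
\T=\big\{(x,v)\in[0,1]\times J:\ m_x(v)\ne0,\ |D_x(v)|\le\rho^2,\ |D_x'(v)|\le\rho\big\}.
\]
We claim that
\begin{equation}\label{eq:onlyT}
\Big|\int_0^1\!\!\int\beta_x\,Q_\delta(D_x)\,dv\,dx\Big|\lessapprox\rho+\delta^{-1}|\T|.
\end{equation}
Let $n=4/\kappa$, so that $\delta^{-1}(\delta/\rho^2)^n\le\rho$. Take $\chi_*\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Split $\beta_x$ into $\beta_x\chi_*(D_x'/\rho)$ and a remainder.

On the support of the first part, $|D_x'|\le\rho$. There $|Q_\delta(D_x)|\lesssim\delta^{-1}$ always, and $|Q_\delta(D_x)|\lesssim\delta^{-1}(\delta/\rho^2)^n\le\rho$ if $|D_x|>\rho^2$. So this part obeys \eqref{eq:onlyT}.

On the support of the remainder, $|D_x'|\ge\rho/2$. Since $\widehat Q=0$ near $0$, we have $Q=R^{(n)}$ for a Schwartz function $R$, and so
\[
Q_\delta(D_x)=\delta^{-1}\Big(\frac{\delta}{D_x'}\frac{d}{dv}\Big)^n\big[R(D_x/\delta)\big].
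\]
Integrate by parts $n$ times. Up to powers of $K$, each factor $1/D_x'$ costs $\rho^{-1}$, and so does each derivative. The remainder therefore contributes $\lessapprox\delta^{-1}(\delta/\rho^2)^n\le\rho$. This proves \eqref{eq:onlyT}.

\medskip\noindent\textbf{Step 4: For every triple, $|\T|\lessapprox\rho^2$.}
For $v\in J$ put $a(v)=\Gamma(v)+v$, $b(v)=\frac12(\Gamma(v)^2+v^2)$ and
\[
\Phi_x(v)=b(v)-\ell_x(a(v))=\tfrac12\big[(\Gamma(v)-x)^2+(v-x)^2-t(x)^2\big].
\]
Then $|\Phi_x''|\lessapprox1$ on $J$. Where $a'\ne0$, let $X=b'/a'$ be the slope of the curve $(a,b)$, so that $\Phi_x'=a'\,(X-x)$.

On $J\cap I_x$ we have $\Phi_x=\frac12D_x\,(\Gamma+\gamma_x-2x)$ and $a'=1+\gamma_x'+D_x'$. With \eqref{eq:slope}, this shows that every $(x,v)\in\T$ satisfies
\begin{equation}\label{eq:tangent}
|\Phi_x(v)|\lesssim\rho^2,\qquad|\Phi_x'(v)|\lessapprox\rho,\qquad|a'(v)|>\frac1{8K},\qquad|X(v)-x|\lessapprox\rho.
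\end{equation}
By \eqref{eq:m}, there is also a point $a^*=a^*(x,v)$, good for $x$, with $|a^*-a(v)|\lessapprox\rho$.

Let $(y,w)$ be any other point of $\T$. Taylor's formula at $w$ gives $|\Phi_y(v)|\lessapprox\rho^2+|v-w|^2$. Hence
\begin{equation}\label{eq:key}
\begin{aligned}
|\ell_y(a^*)-\ell_x(a^*)|&\le|\Phi_y(v)|+|\Phi_x(v)|+|y-x|\,|a^*-a(v)|\\
&\lessapprox\rho^2+|v-w|^2+|y-x|^2.
\end{aligned}
\end{equation}
If $w=v$, then $|y-x|\lessapprox\rho$ by \eqref{eq:tangent}, so the right side is $\lessapprox\rho^2$. Now (G1) gives
\begin{equation}\label{eq:section}
|\{y:(y,v)\in\T\}|\lessapprox\rho^2\qquad\text{for every }v\in J.
\end{equation}
In particular $|\T|\lessapprox\rho^2$.

\medskip\noindent\textbf{Step 5: If $x_1,x_2,x_3$ are $\tau$-separated, then $|\T|\lessapprox\tau\rho^2$.}
We first cut $J$ into flat and curved pieces. Let $H$ be either of the functions
\[
(a')^2-(8K)^{-2},\qquad(a'b''-a''b')^2-\tau^{66}(a')^4.
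\]
It is real analytic on $J$, and is built from $v$ and constants by boundedly many arithmetic operations and square roots. So $P(v,H(v))=0$ for a nonzero polynomial $P$ of absolutely bounded degree. If $H\not\equiv0$, we can divide this relation by a power of $H$ to arrange that $P(v,0)\not\equiv0$. Then $H$ has $O(1)$ zeros, since they are zeros of $P(v,0)$.

Cutting at these zeros divides $J$ into $O(1)$ open intervals $J'$, on each of which both functions have constant sign or vanish identically. It suffices to bound $\T'=\T\cap([0,1]\times J')$, which we may assume is nonempty. Then $|a'|>1/(8K)$ on $J'$, by \eqref{eq:tangent}. Since $X'=(a'b''-a''b')/(a')^2$, one of two cases holds.

\smallskip
\emph{Flat case: $|X'|\le\tau^{33}$ on $J'$.}
Pick $(x,v_0)\in\T'$. By \eqref{eq:tangent}, $|X-x|\lessapprox\rho+\tau^{33}\lesssim\tau^{33}$ on $J'$. So $|\Phi_x'|\lessapprox\tau^{33}$ on $J'$.

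For $v\in J'$ put $p=\gamma_{x_3}(v)$, $q=\gamma_{x_2}^{-1}(p)$ and $u=\Gamma(v)$. Then $(u,q)\in C_{x_1}$, $(p,q)\in C_{x_2}$ and $(p,v)\in C_{x_3}$. Parametrize by the angle $\theta$ of $(p,q)$ on $C_{x_2}$, which runs over an interval of some length $\lambda\le\pi/4$. We have $|dv/d\theta|\lessapprox1$ and $d\Phi_x/d\theta=(u-x)\dot u+(v-x)\dot v$. Lemma~\ref{lem:circles} gives $\tau^9\lambda^{24}\lessapprox\tau^{33}$. Hence $|J'|\lessapprox\lambda\lessapprox\tau$, and \eqref{eq:section} yields $|\T'|\lessapprox\tau\rho^2$.

\smallskip
\emph{Curved case: $|X'|\ge\tau^{33}$ on $J'$.}
For $(x,v),(y,w)\in\T'$, the mean value theorem and \eqref{eq:tangent} give
\begin{equation}\label{eq:vw}
|v-w|\lessapprox\tau^{-33}(\rho+|y-x|).
\end{equation}
Taking $y=x$ shows that each section $\{v:(x,v)\in\T'\}$ has measure $\lessapprox\tau^{-33}\rho$.

Let $S$ be the set of $x$ whose section has positive measure. For $x\in S$, choose $v$ in the section and put $a_x=a^*(x,v)$. By \eqref{eq:key} and \eqref{eq:vw}, condition \eqref{eq:touch} holds with $L\lessapprox\tau^{-66}$. Lemma~\ref{lem:lines}(b) gives $|S|\lessapprox\tau^{-198}\rho^{6/5}$. Since $\rho^{1/5}=\tau^{240}$,
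\[
|\T'|\lessapprox\tau^{-231}\rho^{11/5}=\tau^9\rho^2\le\tau\rho^2.
\]

\medskip\noindent\textbf{Step 6: Conclusion.}
The triples in $[0,1]^3$ that are not $\tau$-separated have measure $O(\tau)$. By Steps 4 and 5, the integral of $|\T|$ over all triples is $\lessapprox\tau\rho^2$. So \eqref{eq:CS}, \eqref{eq:HS} and \eqref{eq:onlyT} give
\[
|\langle TF,g\rangle|^4\lessapprox\rho+\delta^{-1}\tau\rho^2\le2\rho^\kappa.
\]
Thus \eqref{eq:lin} is $\lesssim K^{-1}+(K^C\rho^\kappa)^{1/4}$, with $C$ independent of $\sigma$. Choose $\sigma=\kappa/(C+4)$. Both terms then equal $\rho^\sigma$, which is at most $\delta^{\sigma/3}$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Since $\A_t(f,g)=\A_t(g,f)$, it suffices to treat $\M(\Delta_hf,g)$. Let $0<|h|\le1$. On $[0,1]$ this function depends only on the restrictions of $f,g$ to $[-3,4]$. So assume for now that $f,g$ are supported there.

Suppose first that $|f|,|g|\le1$. With $\delta_j=2^{-j}|h|^{1/2}$, we have
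\[
\Delta_hf=(\Delta_h\varphi_{\delta_0})*f+\sum_{j\ge0}\psi_{\delta_j}*\Delta_hf.
\]
The series converges in $L^6$, so by \eqref{eq:L6} we may estimate term by term. The first term is bounded pointwise by $\|\Delta_h\varphi_{\delta_0}\|_1\lesssim|h|^{1/2}$. Applying Proposition~\ref{prop} to the others gives
\begin{equation}\label{eq:bounded}
\int_0^1\M(\Delta_hf,g)\lesssim|h|^{\epsilon/2}.
\end{equation}

Next suppose that $\|f\|_8=\|g\|_8=1$, and put $\Lambda=|h|^{-\epsilon/5}$. The functions $f\mathbf 1_{|f|>\Lambda}$ and $g\mathbf 1_{|g|>\Lambda}$ have $L^6$ norm at most $\Lambda^{-1/3}$. Use \eqref{eq:L6} for the terms involving them, and \eqref{eq:bounded} for the remaining term. This gives
\[
\int_0^1\M(\Delta_hf,g)\lesssim\Lambda^{-1/3}+\Lambda^2|h|^{\epsilon/2}\lesssim|h|^{\epsilon/15}.
\]
By \eqref{eq:L6}, $\M(\Delta_hf,g)\lesssim1$, so the integral of its fourth power obeys the same bound.

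By homogeneity and translation, for arbitrary $f,g\in L^8(\R)$ and $j\in\mathbb Z$,
\[
\int_j^{j+1}\M(\Delta_hf,g)^4\lesssim|h|^{\epsilon/15}\,\|f\|_{L^8[j-3,j+4]}^4\,\|g\|_{L^8[j-3,j+4]}^4.
\]
Summing in $j$ with Cauchy--Schwarz proves the theorem for $|h|\le1$, with $\eta=\epsilon/60$. The same summation applied to \eqref{eq:L6} gives $\|\M(f,g)\|_4\lesssim\|f\|_8\|g\|_8$, which covers $|h|>1$. \qed

\subsection*{Remark}
The other two results stated in the introduction of \cite{Wei} follow from Theorem~\ref{thm}. If $\phi$ is a Schwartz function of mean zero, then $\phi_\delta*f=-\int\phi_\delta(h)\,\Delta_hf\,dh$. Minkowski's inequality then gives the frequency-localized bound
\[
\|\M(\phi_\delta*f,g)\|_4\le C_\phi\,\delta^\eta\|f\|_8\|g\|_8 .
\]
Translation continuity on $L^{p_1}\times L^{p_2}$ for all $2<p_1,p_2<\infty$ follows, as in \cite{Wei}, by interpolating the linearized operators with the bounds of \cite{CZ,DR}.

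\end{document}
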